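\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathsf A}
\newcommand{\rr}{\mathcal R}
\newcommand{\alg}{\mathfrak A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Rer}{\operatorname{Rer}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\ket}[1]{|#1\rangle}

\title{Quantum Provers Can Exceed the Commuting Operator Value\\ of Compiled Nonlocal Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

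\begin{abstract}
The compiler of Kalai, Lombardi, Vaikuntanathan and Yang turns a nonlocal game into a protocol with a single prover by encrypting the first question. For games of polynomial size it is sound against classical provers, and its soundness against quantum provers has remained open. Here we show that it is not sound. Assuming the hardness of learning with errors, we construct games of polynomial size and a modification of any secure quantum homomorphic encryption scheme. The modified scheme is still secure, yet an efficient prover exceeds the commuting operator value by an inverse polynomial amount. The games test a chain of Radon--Nikodym dominations between positive forms. We then prove that no such attack is synchronous: under every secure scheme, a synchronous prover is bounded by the tensor product value up to a negligible error.
\end{abstract}

\section{Introduction}

A \emph{nonlocal game} tests two players, Alice and Bob, who share entanglement but cannot communicate. The compiler of Kalai, Lombardi, Vaikuntanathan and Yang \cite{KLVY} replaces their separation by cryptography. A single prover takes both roles in the following protocol:
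\begin{enumerate}
\item the verifier samples the questions $x,y$ and sends $x$ encrypted under a quantum homomorphic encryption (QHE) scheme;
\item the prover returns a ciphertext, which the verifier decrypts to an answer $a$;
\item the verifier sends $y$ in the clear and receives an answer $b$;
\item the verifier applies the predicate of the game to $(a,b,x,y)$.
\end{enumerate}
Every efficient quantum strategy can be carried out in the compiled game. A classical prover gains only a negligible amount over the classical value, provided that the encryption withstands a search through the answers \cite{KLVY}.

Soundness against quantum provers was left open in \cite{KLVY}. It has since been proved for the CHSH game \cite{NZ}, for XOR games \cite{XOR}, and for the games behind several protocols for verifying quantum computations \cite{NZ,MNZ,BLM,HN}. The main general result is due to Kulpe, Malavolta, Paddock, Schmidt and Walter \cite{KMPSW}. For a \emph{fixed} game $G$, the success probability of an efficient prover satisfies
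\begin{equation}\label{eq:known}
\limsup_{\lambda\to\infty}\Pr[\text{win}]\le\omega_{qc}(G),
\end{equation}
where $\lambda$ is the security parameter and $\omega_{qc}$ is the commuting operator value. This bound was extended to more players in \cite{BLJS}. It was made quantitative in \cite{Klep,CFNZ}, at the price of adding the error of a fixed level of a semidefinite hierarchy. Reference \cite{Klep} gives complexity-theoretic evidence that this error term may be unavoidable, but does not construct a prover exceeding $\omega_{qc}$.

In applications the game encodes a computational problem and grows with $\lambda$. The question is then whether the quantum analogue of the classical theorem holds: for games of polynomial size, is the success probability at most the quantum value, or at least the commuting operator value, plus a negligible function? Soundness for general protocols is still reported as unresolved in \cite[footnote~10]{KKR}. This problem is the subject of the present paper.

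The problem is related to the method used by Chiribella, Toigo and Umanit\`a to dilate quantum supermaps \cite{CTU}. They attach a positive sesquilinear form to a supermap and use its normalization to show that left multiplication is a $*$-representation. Every dominated form then has a Radon--Nikodym derivative in the commutant. A scalar version of this mechanism underlies Eq.~\eqref{eq:known}: when the encrypted question leaves no trace on Bob's algebra, the outcomes of Alice are exactly the forms dominated by Bob's state.

We use this correspondence in the proof of Theorem~\ref{thm:pred}, and our games can be described in similar terms. By asking Alice to exhibit a derivative, a game with short answers can certify that one part of Bob's state dominates another, even though Bob cannot compute the derivative himself. A chain of such tests certifies that a string held by Bob has an NP witness, without giving him a way to find it. If the string is a commitment, the two possible openings exclude each other, although they are computationally indistinguishable. This leads to our main result (Theorem~\ref{thm:main}), which answers the question above in the negative.

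Our other two results show that the attack needs a kind of state that synchronous strategies do not have. Suppose the prover gives equal answers to equal questions, up to a negligible error. Then its success probability is at most the \emph{tensor product} value $\omega_q$ plus a negligible function, for every efficient family of games (Theorem~\ref{thm:sync}). For a fixed game, $\omega_{qc}$ can be replaced by $\omega_q$ in Eq.~\eqref{eq:known} whenever Alice can predict each of Bob's answers (Theorem~\ref{thm:pred}). This is a strict improvement, because the two values differ \cite{JNVWY}.

The counterexample has three limitations. The encryption scheme is built for the purpose, so we rule out a general soundness theorem but do not attack the schemes of \cite{Mah,Bra}. The excess in a single round is inverse polynomial, although sequential repetition turns it into a complete break. Finally, for a fixed game and arbitrary provers, we do not decide whether Eq.~\eqref{eq:known} holds with $\omega_q$, or with a negligible error.

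The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and describes the commitment that we need. In Section~\ref{sec:game} we define the games and bound their commuting operator value. Section~\ref{sec:main} constructs the scheme and the prover, and Section~\ref{sec:repeat} applies the result to sequential repetition. Synchronous provers are treated in Section~\ref{sec:sync}.

\section{Preliminaries and notations}\label{sec:prelim}

A function is \emph{negligible} if it decays faster than every inverse polynomial. Provers and distinguishers are \emph{efficient} if they are quantum circuits of polynomial size, possibly with quantum advice. We write $\no{\cdot}_2$ for the Hilbert--Schmidt norm.

\subsection{Compiled games}

A game consists of a distribution $\pi$ on pairs of questions $(x,y)$, finite sets of answers, and an acceptance probability $\mathsf V(a,b|x,y)\in[0,1]$. Its values satisfy $\omega_c\le\omega_q\le\omega_{qc}$. They are the suprema of the success probability over classical strategies, finite dimensional tensor product strategies, and commuting operator strategies. A strategy of the last kind is a unit vector $\psi$ together with projective measurements, those of Alice commuting with those of Bob.

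A family of games is \emph{efficient} if $\pi$ can be sampled and $\mathsf V$ evaluated in polynomial time. It has \emph{polynomial size} if the full tables of $\pi$ and $\mathsf V$ can be written down in polynomial time. In that case questions and answers have logarithmic length.

\begin{definition}\label{def:qhe}
A \emph{secure QHE scheme} is an encryption scheme with classical ciphertexts and an efficient evaluation procedure, having the following two properties \cite{KLVY}.
\begin{itemize}
\item[-] \emph{Security.} Encryptions of messages of equal length are indistinguishable for efficient adversaries under chosen plaintext attack.
\item[-] \emph{Correctness with auxiliary input.} Consider a circuit of polynomial size with classical input and output, which also acts on the register $A$ of a state of $AB$. Evaluate it on an encrypted input and decrypt the result. The joint state of the result and of $B$ is negligibly close to the one obtained by running the circuit in the clear.
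\end{itemize}
\end{definition}

Such schemes are constructed in \cite{Mah,Bra}. After purification, an efficient prover keeps a register of $n=\poly(\lambda)$ qubits, containing the ciphertexts and all its work space. It answers $y$ by a projective measurement $\{F_{b|y}\}_b$, which it can also perform coherently. Let $\sigma_{a|x}$ be the subnormalized state of the register when $x$ is encrypted and the reply decrypts to $a$, averaged over keys and ciphertexts. Then
$$
p(a,b|x,y)=\tr(\sigma_{a|x}F_{b|y}),
$$
and security makes the states $\sigma_x:=\sum_a\sigma_{a|x}$ computationally indistinguishable.

\begin{remark}\label{rem:classical}
We recall from \cite{KLVY} why a classical prover is bounded by $\omega_c$ plus a negligible function on games of polynomial size. After its first reply, fix its coins and run it on every $y$, obtaining a table $b(\cdot)$. Its success probability is at most the expectation of $\max_a\E_{y|x}\mathsf V(a,b(y)|x,y)$. This quantity is efficiently computable, so its expectation changes negligibly if a fixed message is encrypted in place of $x$. The table is then independent of $x$, and the expectation is at most $\omega_c$.
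\end{remark}

\subsection{Dominated forms}

The next statement is the scalar case of the Radon--Nikodym argument of \cite{Arv,CTU}, in the form in which it enters \cite{KMPSW}.

\begin{proposition}\label{prop:RN}
Let $\varphi_{a|x}$ be positive functionals on a unital $C^*$-algebra $\alg$, and suppose that $\varphi=\sum_a\varphi_{a|x}$ is a state independent of $x$. In the GNS representation of $\varphi$, with cyclic vector $\Omega$, there are POVMs $\{A_{a|x}\}_a$ commuting with $\alg$ such that $\varphi_{a|x}(w)=\scal{\Omega}{A_{a|x}w\,\Omega}$.
\end{proposition}
\begin{proof}
The positive form $(v\Omega,w\Omega)\mapsto\varphi_{a|x}(v^*w)$ is dominated by the scalar product. Hence it is given by an operator $A_{a|x}\ge0$, and these operators sum to the identity. The form takes the same value on $(v\Omega,uw\Omega)$ and on $(u^*v\Omega,w\Omega)$, so $A_{a|x}$ commutes with every $u\in\alg$.
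\end{proof}

Thus a prover with identical states $\sigma_x$ cannot exceed $\omega_{qc}$. An attack must use states that are indistinguishable but statistically different.

\subsection{A commitment that can be rerandomized}\label{sec:com}

For a large integer $\kappa$, set
$$
\Lambda=2^{\lceil\log_2^2\kappa\rceil},\qquad q=\Lambda^4,\qquad d=2(\kappa+1)\log_2q .
$$
We use the \emph{learning with errors} (LWE) assumption \cite{Regev} in the following form. For uniform $\sA\in\Z_q^{d\times\kappa}$ and $s_0\in\Z_q^\kappa$, and for an efficiently samplable error $e_0\in\Z^d$ with $\no{e_0}_\infty\le\Lambda$, no efficient distinguisher can tell $(\sA,\sA s_0+e_0)$ from a uniform pair.

For a bit $\xi$ and $r=(s,e,z,f)\in\Z_q^\kappa\times\Z_q^d\times\Z_q^d\times\Z_q$, define $\Com(\sA,\xi;r)=(\sA,u_1,u_2,u_3)$ by
$$
u_1=\sA s+e,\qquad u_2=z^T\sA,\qquad u_3=z\cdot u_1+f+\xi q/2 .
$$
This is a Regev ciphertext together with its public key. Let $\rr$ be the set of those $r$ whose integer entries satisfy $0\le e_i<\Lambda^2$, $0\le z_i<\Lambda$ and $0\le f<\Lambda^3$, and put
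$$
L_\xi=\{\Com(\sA,\xi;r)\mid \sA\in\Z_q^{d\times\kappa},\ r\in\rr\}.
$$
A \emph{fresh commitment} to $\xi$ is $\hat v=\Com(\sA,\xi;r_0)$ with $r_0=(s_0,e_0,z_0,0)$. Here $\sA,s_0,e_0$ are as in the LWE assumption and $z_0$ is uniform in $\{0,1\}^d$. For $\hat v=(\sA,u_1,u_2,u_3)$ we define $\Rer(\hat v;r)=(\sA,u_1',u_2',u_3')$ by
$$
u_1'=u_1+\sA s+e,\qquad u_2'=u_2+z^T\sA,\qquad u_3'=u_3+u_2s+z\cdot u_1'+f .
$$

\begin{lemma}\label{lem:com}
For large $\kappa$ the following facts hold.
\begin{enumerate}
\item The sets $L_0$ and $L_1$ are disjoint.
\item Under the LWE assumption, fresh commitments to $0$ and to $1$ are indistinguishable.
\item We have $\Rer(\hat v;r)=\Com(\sA,\xi;\theta(r))$, where $\theta$ is the bijection
$$
\theta(s,e,z,f)=(s+s_0,\ e+e_0,\ z+z_0,\ f-z_0\cdot e).
$$
Moreover, $\theta(r)\in\rr$ for all but a fraction $3d/\Lambda$ of the $r\in\rr$.
\end{enumerate}
\end{lemma}
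\begin{proof}
(1) Suppose $\Com(\sA,0;r)=\Com(\sA,1;\tilde r)$ with $r,\tilde r\in\rr$. Substituting $u_1=\sA\tilde s+\tilde e$ in both expressions for $u_3$ gives
$$
u_2\tilde s+z\cdot\tilde e+f=u_2\tilde s+\tilde z\cdot\tilde e+\tilde f+q/2\pmod q .
$$
This is impossible, since $|(z-\tilde z)\cdot\tilde e+f-\tilde f|<(d+1)\Lambda^3\le q/2$.

(2) By LWE we may replace $u_1$ by a uniform vector. The leftover hash lemma then shows that $(z_0^T\sA,z_0\cdot u_1)$ is $2^{-d/4}$-close to uniform, given $\sA$ and $u_1$.

(3) The formulas for $u_1'$ and $u_2'$ are immediate. For $u_3'$, use $u_3+u_2s=z_0\cdot(u_1'-e)+\xi q/2$. Each of $e$, $z$ and $f$ leaves its range under $\theta$ for a fraction at most $d/\Lambda$ of the $r\in\rr$.
\end{proof}

We regard commitments as strings $v\in\{0,1\}^\ell$. By the Cook--Levin theorem, one can construct in polynomial time two 3-CNF formulas $\Phi_\xi(v,w)$, with $w\in\{0,1\}^m$, such that $\Phi_\xi(v,\cdot)$ is satisfiable exactly when $v\in L_\xi$. For $r\in\rr$, a satisfying assignment $w^\xi(\sA,r)$ for $v=\Com(\sA,\xi;r)$ is computable in polynomial time. Both $\ell$ and $m$ are polynomial in $\kappa$.

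\section{A game that tests domination}\label{sec:game}

In the intended strategy Bob holds a \emph{level} $j\in\{-m,\dots,m\}$, a commitment $v$, and the first $|j|$ bits of a witness. The witness is for $L_0$ if $j>0$ and for $L_1$ if $j<0$. For $j\ne0$, let $j^-$ be the neighbour of $j$ that is closer to $0$. The game will certify that the distribution of $v$ at level $j$ is dominated by its distribution at level $j^-$.

\begin{definition}\label{def:questions}
Bob's questions are the names of the following measurements.
\begin{itemize}
\item[-] The measurement $K$, whose outcome is a level $j$ and a bit $c$.
\item[-] The \emph{plain} $\pm1$-valued observables. These are $V_1,\dots,V_\ell$ and $W_1,\dots,W_m$, read as the bits of $v$ and $w$; the observables $D_j$ for $j\neq0$; and the nine entries of the Mermin--Peres magic square \cite{Mermin}. We denote by $X$ and $Z$ two entries that share neither a row nor a column.
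\item[-] The $\pm1$-valued observables $U_{j,c}$ and $U'_{j,c}$, for $j\ne0$ and $c\in\{0,1\}$.
\end{itemize}
Alice's questions are \emph{contexts}. In a \emph{plain context} she assigns values to the listed measurements, subject to the stated constraint:
\begin{enumerate}
\item[(P1)] any two of $K,V_1,\dots,V_\ell,W_1,\dots,W_m$, or the pair $K,Z$;
\item[(P2)] $K$ and the variables of a clause of $\Phi_0$ [resp.\ $\Phi_1$], where the clause must be true if the level is $m$ [resp.\ $-m$];
\item[(P3)] a row or a column of the magic square, with its parity constraint;
\item[(P4)] $K,X,D_j$, where $D_j=-X$ if the level is $j^-$ and $D_j=X$ otherwise.
\end{enumerate}
A \emph{branch context} consists of an index $j\ne0$ and one of the lists
$$
\{U,V_i\},\qquad\{U,X\},\qquad\{U,Z,U'\},\qquad\{U',D_j\}.
$$
Alice answers it either with $\bot$, or with a \emph{label} $c\in\{0,1\}$ and values for the list. In the third list the values must satisfy $U'=UZ$.
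\end{definition}

\begin{definition}\label{def:game}
A \emph{consistency test} is a pair of questions of one of the following kinds.
\begin{enumerate}
\item[(T1)] Alice gets a plain context and Bob gets one of its members. Their values must agree.
\item[(T2)] Alice gets a branch context with index $j$ and Bob gets one of its members, with $U,U'$ read as $U_{j,c'},U'_{j,c'}$ for a given bit $c'$. If Alice gives a label $c$, and Bob's question is plain or has $c'=c$, their values must agree.
\item[(T3)] Alice gets a branch context with index $j$ and Bob gets $K$. If Bob answers $(j,c)$, Alice must give the label $c$.
\end{enumerate}
The game $G_\kappa$ runs a uniformly random consistency test with probability $1-\gamma$. With probability $\gamma$ it runs the \emph{reward test}: Alice gets a fixed question and Bob gets $K$. The verifier then accepts with probability $1$ if Bob's level is $\pm m$, with probability $0$ if it is $0$, and with probability $1/2$ otherwise.
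\end{definition}

There are $N=\poly(\kappa)$ consistency tests, and each question has polynomially many answers. Hence the family has polynomial size. The inverse polynomial weight $\gamma$ is fixed in the proof of the next proposition.

\begin{proposition}\label{prop:sound}
For a suitable $\gamma=1/\poly(\kappa)$,
$$
\omega_{qc}(G_\kappa)\le s_\kappa:=1-\frac\gamma2+\frac{\gamma}{4(2m+1)} .
$$
\end{proposition}

We prove this through four lemmas. Fix a commuting operator strategy with vector $\psi$, and let $\delta$ be its largest rejection probability among the consistency tests. We write $\approx$ between vectors or numbers that differ by at most $\poly(\kappa)\,\delta^{1/4}$, where the polynomial does not depend on the strategy. Bob's observables are denoted by their names, and the projections of $K$ by $Q_{j,c}$. We put
$$
\Pi_j=Q_{j,0}+Q_{j,1},\qquad \Sigma_j=I-2\Pi_{j^-}.
$$

Test (T1) gives each operator $O$ of a plain context a \emph{mirror} $\tilde O$ on Alice's side, with $\no{(O-\tilde O)\psi}=O(\sqrt\delta)$. The mirrors of one context commute with each other and obey its constraint. Since they also commute with Bob's operators, we have $O_1O_2\psi\approx\tilde O_2O_1\psi\approx\tilde O_2\tilde O_1\psi$, and similarly for three factors. This gives the following rules.
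\begin{enumerate}
\item[(R1)] The commutation relations and the constraint of a plain context hold on $\psi$, up to $O(\sqrt\delta)$.
\item[(R2)] Let $A_c$ be Alice's projection onto the label $c$ in a branch context. By (T2), the members of the context have mirrors on $A_c\psi$, and these commute with $A_c$. Hence its relations hold on $A_c\psi$ up to $O(\sqrt\delta)$, with $U=U_{j,c}$ and $U'=U'_{j,c}$.
\item[(R3)] If $R$ is an operator of Bob with $\no R=O(1)$ and $R\psi\approx0$, then $RO\psi\approx\tilde OR\psi\approx0$. Here $O$ is any plain observable or any $Q_{j,c}$.
\end{enumerate}
By (R3), the relations of the magic square may be applied at any position of a word of bounded length acting on $\psi$. These relations imply $XZ=-ZX$ in finitely many steps (see e.g.\ \cite{CLS}), so
\begin{equation}\label{eq:anti}
(XZ+ZX)\psi\approx0 .
\end{equation}
From now on a tilde refers to one fixed plain context for each measurement, unless stated otherwise.

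The projections $A_c$ may differ from one branch context to another, because Bob cannot check the label at level $j^-$. The first lemma shows that they all contain the same part of level $j$. Its second inequality is the domination of forms on which the game is built.

\begin{lemma}\label{lem:dom}
Let $j\ne0$, and let $R$ be an operator of Bob with $\no R=O(1)$. For every branch context with index $j$,
\begin{equation}\label{eq:pin}
\no{RQ_{j,c}\psi}^2\le\no{RA_c\psi}^2+O(\sqrt\delta).
\end{equation}
Moreover,
\begin{equation}\label{eq:dom}
\sum_{c}\no{RU_{j,c}Q_{j,c}\psi}^2\le\no{R\psi}^2+O(\sqrt\delta).
\end{equation}
\end{lemma}
\begin{proof}
Write $Q=Q_{j,c}$ and $T=R^*R$. By (T1) and (T3), the vector $Q\psi$ is within $O(\sqrt\delta)$ of each of $\tilde Q\psi$, $\tilde QQ\psi$ and $A_cQ\psi$. Therefore the numbers
$$
\scal{Q\psi}{TQ\psi},\qquad
\scal{Q\psi}{T\tilde Q\psi}=\scal{\tilde QQ\psi}{T\psi},\qquad
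\scal{A_cQ\psi}{T\psi}=\scal{RQ\psi}{RA_c\psi}
$$
differ by $O(\sqrt\delta)$. The last one has modulus at most $\frac12\no{RQ\psi}^2+\frac12\no{RA_c\psi}^2$, which proves Eq.~\eqref{eq:pin}.

Apply Eq.~\eqref{eq:pin} to $RU_{j,c}$ in the context $\{U,X\}$. Since $U_{j,c}$ has a unitary mirror on $A_c\psi$, we have $\no{RU_{j,c}A_c\psi}=\no{RA_c\psi}+O(\sqrt\delta)$. Finally, $\sum_c\no{RA_c\psi}^2=\sum_c\no{A_cR\psi}^2\le\no{R\psi}^2$.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $j\ne0$, $\beta=Q_{j,c}\psi$ and $\eta=U_{j,c}\beta$. Then $\Pi_{j^-}\eta\approx\eta$. Moreover, $V_i\beta\approx\tilde V_i\beta$ and $V_i\eta\approx\tilde V_i\eta$ for all $i$.
\end{lemma}
\begin{proof}
We drop the indices $j,c$. Each $O\in\{X,Z,V_i\}$ shares a plain context with $K$. Hence $O\beta\approx QO\psi\approx Q\tilde O\psi=\tilde O\beta$. By (R2) and Eq.~\eqref{eq:pin},
$$
[U,V_i]\beta\approx0,\qquad[U,X]\beta\approx0,\qquad(U'-UZ)\beta\approx0,\qquad[U',D]\beta\approx0 .
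$$
The first three relations give $V_i\eta\approx\tilde V_i\eta$, $X\eta\approx\tilde X\eta$ and $U'\beta\approx\tilde Z\eta$.

By (R1), the operator $D-\Sigma X$ approximately annihilates $\psi$. It then approximately annihilates $\beta$, by (R3), and $\eta$, by Eq.~\eqref{eq:dom}. As $\Sigma\beta=\beta$, we obtain $D\beta\approx\tilde X\beta$ and $D\eta\approx\tilde X\Sigma\eta$. Consequently
$$
\tilde X\tilde Z\eta\approx U'D\beta\approx DU'\beta\approx\tilde Z\tilde X\Sigma\eta .
$$
On the other hand, Eq.~\eqref{eq:anti} and (R3) give
$$
\tilde X\tilde Z\beta\approx ZX\beta\approx-XZ\beta\approx-\tilde Z\tilde X\beta .
$$
Applying $U$ to this relation yields $\tilde X\tilde Z\eta\approx-\tilde Z\tilde X\eta$. Since $\tilde Z\tilde X$ is unitary, it follows that $(I+\Sigma)\eta\approx0$. This is the claim, because $I+\Sigma=2(I-\Pi_{j^-})$.
\end{proof}

For a projective measurement $O=\{O_o\}_o$, let $N_O=\sum_oO_o\otimes\ket o$ be the isometry that records its outcome in a new register. Let $\tilde N_O$ be the isometry of its mirror, writing to the same register. Suppose that $N_{O_i}\zeta\approx\tilde N_{O_i}\zeta$ for $i=1,\dots,k$, with $k=\poly(\kappa)$. Replacing the rightmost factor by its mirror, moving the mirror to the left, and iterating, we get
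\begin{equation}\label{eq:seq}
N_{O_k}\cdots N_{O_1}\zeta\approx\tilde N_{O_1}\cdots\tilde N_{O_k}\zeta .
\end{equation}
All factors are isometries, so the errors only add up.

For $S\subset\{0,1\}^\ell$, let $\mu_j(S)$ be the probability of obtaining the level $j$ and a string $v\in S$ when Bob measures $K,V_1,\dots,V_\ell$ on $\psi$ in this order. We write $\mu_j$ for the total mass of this measure.

\begin{lemma}\label{lem:mono}
For all $j\ne0$ and all $S$, we have $\mu_j(S)\le\mu_{j^-}(S)+\poly(\kappa)\,\delta^{1/4}$.
\end{lemma}
\begin{proof}
Put $M=N_{V_\ell}\cdots N_{V_1}$ and $\tilde M=\tilde N_{V_1}\cdots\tilde N_{V_\ell}$. Let $1_S$ be the projection onto the records in $S$. Then $g=M^*1_SM$ is an effect of Bob and $\tilde g=\tilde M^*1_S\tilde M$ is an effect of Alice. With $\beta_c=Q_{j,c}\psi$ and $\eta_c=U_{j,c}\beta_c$, Lemma~\ref{lem:flip} and Eq.~\eqref{eq:seq} give
$$
\scal{\beta_c}{g\beta_c}\approx\scal{\beta_c}{\tilde g\beta_c}=\scal{\eta_c}{\tilde g\eta_c}\approx\scal{\eta_c}{g\eta_c}\approx\no{g^{1/2}\Pi_{j^-}\eta_c}^2 .
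$$
The sum of the left hand side over $c$ is $\mu_j(S)$. By Eq.~\eqref{eq:dom}, the sum of the right hand side is at most $\no{g^{1/2}\Pi_{j^-}\psi}^2+O(\sqrt\delta)$. The last squared norm equals $\mu_{j^-}(S)$ plus two cross terms. These are small, since
$$
\scal{Q_{j^-,0}\psi}{gQ_{j^-,1}\psi}\approx\scal{\tilde Q_{j^-,0}\psi}{g\tilde Q_{j^-,1}\psi}=0 .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:ends}
We have $\mu_m(L_0)\approx\mu_m$ and $\mu_{-m}(L_1)\approx\mu_{-m}$.
\end{lemma}
\begin{proof}
Let Bob measure $O_0,O_1,\dots,O_{\ell+m}=K,V_1,\dots,V_\ell,W_1,\dots,W_m$ in this order. The later measurements do not affect the distribution of the level and of $v$. Put $N_k=N_{O_k}$ and $M_i=N_{i-1}\cdots N_0$. For $i\ge1$,
$$
[O_i,M_i]\psi=\sum_{k<i}N_{i-1}\cdots N_{k+1}[O_i,N_k]M_k\psi\approx0 .
$$
Indeed, Eq.~\eqref{eq:seq} replaces each $M_k$ by an isometry of Alice, and $[O_i,N_k]\psi\approx0$ by (P1).

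Now let Alice simultaneously measure a context of type (P2), and take the mirrors from this context. Her level differs from Bob's with probability at most $\delta$. For a variable $O_i$ of the clause, her value differs from his with probability $\frac14\no{(O_i-\tilde O_i)M_i\psi}^2$. This is small, because $\tilde O_iM_i\psi\approx M_iO_i\psi\approx O_iM_i\psi$.

Alice's answer always obeys the constraint. Hence, for each clause of $\Phi_0$, the probability that Bob obtains the level $m$ and violates the clause is $\approx0$. A union bound over the clauses proves the first claim, and the same argument with $\Phi_1$ proves the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sound}]
Apply Lemma~\ref{lem:mono} along the levels $m,\dots,0$ with $S=L_0$, and along the levels $-m,\dots,0$ with $S=L_1$. The two sets are disjoint, so Lemma~\ref{lem:ends} gives
\begin{equation}\label{eq:bell}
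\mu_m+\mu_{-m}\le\mu_0+C\delta^{1/4}
\end{equation}
for some polynomial $C=C(\kappa)\ge1$. Put $\delta_0=(2(2m+1)C)^{-4}$ and $\gamma=\delta_0/N$.

The reward test accepts with probability $\frac12(1+\mu_m+\mu_{-m}-\mu_0)$. If $\delta\le\delta_0$, this is at most $\frac12+\frac1{4(2m+1)}$, and the strategy wins with probability at most $s_\kappa$. If $\delta>\delta_0$, a random consistency test rejects with probability at least $\gamma$. The strategy then wins with probability at most $(1-\gamma)^2+\gamma\le1-\gamma/2$.
\end{proof}

\section{Failure of quantum soundness}\label{sec:main}

We now come to the main theorem.

\begin{theorem}[Failure of quantum soundness]\label{thm:main}
Assume LWE. There is a polynomial $P$ with the following property. For every $\alpha\in(0,1]$, every secure QHE scheme can be modified into a secure QHE scheme under which a uniform polynomial time quantum prover wins the compiled game $G_\kappa$, with $\kappa=\lceil\lambda^\alpha\rceil$, with probability at least
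$$
s_\kappa+\frac1{P(\kappa)}\ \ge\ \omega_{qc}(G_\kappa)+\frac1{P(\kappa)}
$$
for all large $\lambda$.
\end{theorem}

\begin{remark}
The games do not depend on the scheme or on its keys, and no common reference string is used. By choosing $\alpha$ small, their size can be made smaller than any given power of $\lambda$. Remark~\ref{rem:classical} applies to the same games and the same scheme, so the failure is specific to quantum provers.
\end{remark}

\begin{remark}
The idea that a secure scheme may allow unexpected correlations between ciphertexts and NP witnesses goes back to the work on spooky interactions \cite{DLNNR,DHRW}. Those constructions are classical, and Remark~\ref{rem:classical} excludes classical attacks in our setting. Here no witness is ever sent, and each answer has $O(\log\kappa)$ bits. The superposition of levels used below is in the spirit of Kitaev's history state \cite{KSV}.
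\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We encode Alice's questions as strings of equal length. The first bit $\xi$ of $x$ is $1$ for the branch contexts with $j<0$, and $0$ for all other contexts.

\emph{The scheme.} To encrypt a message $x$ with first bit $\xi$, sample a fresh commitment $\hat v=\Com(\sA,\xi;r_0)$ and output
$$
\Enc'(x)=\big(\Enc(x,\sA,r_0),\ \hat v\big).
$$
To decrypt such a pair, decrypt its first component and keep $x$. To evaluate a circuit, run the original evaluation procedure on the first component, with a circuit that ignores $(\sA,r_0)$. Evaluated ciphertexts are decrypted as before, so correctness is inherited.

For security, first replace $\Enc(x,\sA,r_0)$ by an encryption of zeros, using the security of the original scheme. Then replace $\hat v$ by a fresh commitment to $0$, using Lemma~\ref{lem:com}. The resulting ciphertext does not depend on $x$.

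\emph{The state.} On receiving the ciphertext, the prover prepares, up to a negligible error, the state
\begin{equation}\label{eq:state}
\Psi=\frac1{\sqrt{(2m+1)|\rr|}}\sum_{j=-m}^m\sum_{r\in\rr}\ket{j,r}_A\,\ket{j,v_j(r),w_j(r)}_B ,
\end{equation}
together with two EPR pairs shared between $A$ and $B$. Here
$$
v_j(r)=\begin{cases}\Com(\sA,0;r)&\text{if } j>0,\\ \Rer(\hat v;r)&\text{if } j=0,\\ \Com(\sA,1;r)&\text{if } j<0.\end{cases}
$$
The string $w_j(r)$ consists of the first $|j|$ bits of $w^0(\sA,r)$ if $j>0$, or of $w^1(\sA,r)$ if $j<0$, followed by zeros. We set $w_0(r)=0$. The preparation uses only $\hat v$, and it is efficient because the content of $B$ is an efficiently computable function of the content of $A$.

Let $\Psi_\xi$ be defined like $\Psi$, but with $v_0(r)=\Com(\sA,\xi;r)$. Suppose that we apply $\theta$ to the register $r$, controlled on Alice's level being $0$. By Lemma~\ref{lem:com}, the resulting state has overlap at least $1-3d/\Lambda$ with $\Psi_\xi$. This operation acts on $A$ alone and is efficient given $r_0$.

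\emph{A strategy on $\Psi_\xi$.} We describe measurements which pass with certainty every consistency test in which Alice's question has first bit $\xi$. Bob's measurements do not depend on $\xi$:
\begin{itemize}
\item[-] $K$ reads $j$ and the bit of $w$ in position $|j|$, with $c=0$ at level $0$;
\item[-] $V_i$ and $W_i$ read the bits of $v$ and $w$;
\item[-] the magic square is measured on the EPR pairs in the standard way, and $D_j=\Sigma_jX$;
\item[-] $U_{j,c}$ exchanges $\ket{j^-,v,w}$ with $\ket{j,v,w'}$, where $w'$ is $w$ with $c$ added to its bit in position $|j|$, and it acts as the identity on the other levels;
\item[-] $U'_{j,c}=U_{j,c}Z$.
\end{itemize}

In a plain context, Alice computes the values of $K,V_i,W_i$ from $(j,r,\sA,\xi)$ and measures her halves of the EPR pairs. Her answers satisfy the constraints and agree with Bob's.

In a branch context with index $j$, she first measures whether her level lies in $\{j^-,j\}$, and answers $\bot$ if it does not. Otherwise she measures the bit of $w^\xi(\sA,r)$ in position $|j|$ and gives it as the label $c$. This passes (T3). By our choice of $\xi$, both levels carry the same string $v=\Com(\sA,\xi;r)$. The remaining state of $AB$ is therefore proportional to a sum, over the $r$ with label $c$, of the vectors
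$$
\ket{j^-,r}\,\ket{j^-,v,w_{j^-}(r)}+\ket{j,r}\,\ket{j,v,w_j(r)} .
$$
On this state $U_{j,c}$ acts like the operator $\tilde U$ that exchanges Alice's levels $j^-$ and $j$. The observables $V_i,X,Z,\Sigma_j$ act like Alice's copies $\tilde V_i,\tilde X,\tilde Z,\tilde\Sigma_j$. The operator $\tilde U$ commutes with $\tilde V_i,\tilde X,\tilde Z$, and it anticommutes with $\tilde\Sigma_j$ on these two levels. Hence $\tilde U\tilde Z$ commutes with $\tilde\Sigma_j\tilde X$ there. Alice can thus measure the mirrors of each of the four lists jointly, and this passes (T2).

\emph{The prover.} The prover evaluates homomorphically, on the register $A$ and the encrypted input $(x,\sA,r_0)$, the circuit that applies the controlled $\theta$ and then performs Alice's measurement. It returns the resulting ciphertext. On receiving $y$, it performs Bob's measurement on $B$.

By correctness with auxiliary input, and since $3d/\Lambda$ is negligible, the prover passes every consistency test up to a negligible error. Its level is uniformly distributed, so it passes the reward test with probability $\frac12+\frac1{2(2m+1)}$, again up to a negligible error. Its success probability is therefore negligibly close to
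$$
1-\frac\gamma2+\frac{\gamma}{2(2m+1)}=s_\kappa+\frac{\gamma}{4(2m+1)} .
$$
Any polynomial $P\ge8(2m+1)/\gamma$ has the required property.
\end{proof}

\subsection{An application of Theorem \ref{thm:main}: sequential repetition}\label{sec:repeat}

An inverse polynomial gap is usually amplified by repetition. Let the verifier play $G_\kappa$ sequentially $\lambda P(\kappa)^2$ times, and accept if the fraction of rounds won is at least $s_\kappa+1/(2P(\kappa))$.

Two entangled players win each round with probability at most $s_\kappa$, conditionally on the earlier rounds. By the Azuma--Hoeffding inequality they are accepted with probability at most $e^{-\lambda/2}$. Now compile each round with a fresh key. The prover of Theorem~\ref{thm:main} can play the rounds independently, and it is accepted with probability at least $1-e^{-\lambda/2}$. Thus the compiler turns a test that no entangled players pass into one that an efficient prover passes almost surely.

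\section{Synchronous provers}\label{sec:sync}

In the attack, Alice can predict $U_{j,c}$ only on the branch with label $c$. We now show that soundness is restored, with respect to the tensor product value, when she can predict Bob's measurements on the whole state. The scheme is an arbitrary secure QHE scheme.

The bounds involve an integer $t$. We denote by $\epsilon$ the largest advantage against the encryption among the distinguishers used in the proofs. Their size is polynomial in $\lambda$ and $t$, so $\epsilon$ is negligible whenever $t$ is polynomial.

\begin{theorem}[Soundness for synchronous provers]\label{thm:sync}
Consider an efficient family of games in which both players have the same questions and answers. Suppose that an efficient prover on $n$ qubits gives different answers to the pair $(x,x)$ with probability $\delta$, on average over Alice's question $x$. Then, for every $t\ge1$,
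$$
\Pr[{\rm win}]\le\omega_q+2t(\sqrt\delta+\epsilon)+2\sqrt{n/t}.
$$
In particular, if $\delta$ is negligible, then $\Pr[{\rm win}]$ exceeds $\omega_q$ by at most a negligible function.
\end{theorem}

\begin{theorem}[Soundness for predictable answers]\label{thm:pred}
Fix a game and an efficient prover. Suppose that for every $y$ there are a question $x$ and a function $h$ such that $\Pr[b\ne h(a)\,|\,x,y]$ is negligible. Then every limit point of the prover's correlations lies in the closure of the set of tensor product correlations. Hence $\limsup_\lambda\Pr[{\rm win}]\le\omega_q$.
\end{theorem}

\begin{remark}
There are synchronous games with uniformly distributed questions such that $\omega_{qc}=1$ and $\omega_q\le1/2$ \cite{JNVWY,MS}. For these games Eq.~\eqref{eq:known} gives no information. By Theorem~\ref{thm:sync}, no efficient prover wins them with negligible error. Theorem~\ref{thm:pred} gives the same conclusion for every constraint system game with $\omega_q<1$ in which the constraint is the encrypted question.
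\end{remark}

Both theorems rest on the next lemma. It replaces the prover's state by an indistinguishable one whose square root almost commutes with Bob's measurements. The argument is a form of the entropy method for random walks \cite{KV}; a related inequality for the entropy gain of a unital channel appears in \cite{BDW}.

Suppose that we are given an efficiently samplable distribution of triples $(x,y,h)$ with $\Pr[b\ne h(a)]\le\delta$. Let $\sigma$ be the prover's state when a fixed message is encrypted, and define
$$
\mathcal P_y(\rho)=\sum_bF_{b|y}\,\rho\,F_{b|y},\qquad
\mathcal T=\tfrac12\,{\rm id}+\tfrac12\,\E_y\mathcal P_y,\qquad
\rho_k=\mathcal T^k(\sigma).
$$

\begin{lemma}\label{lem:walk}
For every efficiently measurable effect $Y$ and all $k<t$,
\begin{equation}\label{eq:close}
|\tr(\rho_kY)-\tr(\sigma Y)|\le k(\sqrt\delta+\epsilon).
\end{equation}
Moreover, for some $k<t$,
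\begin{equation}\label{eq:comm}
\E_y\sum_b\no{[F_{b|y},\rho_k^{1/2}]}_2^2\le4n/t .
\end{equation}
\end{lemma}
\begin{proof}
Fix $(x,y,h)$, with error probability $\delta'$. Purify $\sigma_x$ to a vector $\psi$ such that the value $b=h(a)$ is given by projections $A_b$ on the purifying system. The unit vectors
\begin{equation}\label{eq:two}
\sum_bA_b\psi\otimes\ket b\qquad\text{and}\qquad\sum_bF_{b|y}\psi\otimes\ket b
\end{equation}
have overlap $1-\delta'$, and hence trace distance at most $\sqrt{2\delta'}$. Their marginals on the prover's register are $\sigma_x$ and $\mathcal P_y(\sigma_x)$.

Let $Y'$ be an efficient effect. In the expression $\E_y\tr[\sigma(\mathcal P_y(Y')-Y')]$ we may replace $\sigma$ by $\sigma_x$ at a cost of $2\epsilon$. Therefore
$$
|\tr[\sigma(\mathcal T(Y')-Y')]|\le\tfrac12(\sqrt{2\delta}+2\epsilon)\le\sqrt\delta+\epsilon .
$$
The channel $\mathcal T$ is efficient and self-adjoint. Taking $Y'=\mathcal T^i(Y)$ and summing over $i<k$ gives Eq.~\eqref{eq:close}.

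Next, let $E_\nu$ be Kraus operators of $\mathcal T$. Let $\rho$ and $\rho'=\mathcal T(\rho)$ have eigenvectors $e_i,e'_l$ and eigenvalues $p_i,p'_l$. The matrix $B_{il}=\sum_\nu|\scal{e'_l}{E_\nu e_i}|^2$ is doubly stochastic, and $\sum_ip_iB_{il}=p'_l$. The gain of von Neumann entropy thus equals the relative entropy between the probability distributions $p_iB_{il}$ and $p'_lB_{il}$. Relative entropy dominates the squared Hellinger distance, so
$$
S(\rho')-S(\rho)\ge\sum_{i,l}B_{il}\big(\sqrt{p_i}-\sqrt{p'_l}\big)^2=\sum_\nu\no{E_\nu\rho^{1/2}-\rho'^{1/2}E_\nu}_2^2 .
$$
For our channel the right hand side is
$$
\tfrac12\no{\rho^{1/2}-\rho'^{1/2}}_2^2+\tfrac12\,\E_y\sum_b\no{F_{b|y}\rho^{1/2}-\rho'^{1/2}F_{b|y}}_2^2
\ \ge\ \tfrac14\,\E_y\sum_b\no{[F_{b|y},\rho^{1/2}]}_2^2 .
$$
The entropy gains along $\rho_0,\dots,\rho_t$ add up to at most $n$, and Eq.~\eqref{eq:comm} follows.
\end{proof}

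For any state $\rho$ and any POVMs $\{A_a\}$, $\{F_b\}$, the numbers $\tr(\rho^{1/2}F_b\,\rho^{1/2}A_a)$ come from a tensor product strategy. Indeed, $\rho^{1/2}$ is a unit vector in the Hilbert--Schmidt space, on which Bob acts by left multiplication and Alice by right multiplication.

\begin{proof}[Proof of Theorem \ref{thm:sync}]
Apply Lemma~\ref{lem:walk} with $y=x$ and $h$ the identity, and let $\rho=\rho_k$ satisfy Eq.~\eqref{eq:comm}. Consider the efficient effect
$$
Y=\E_{(x,y)\sim\pi}\sum_{a,b}\mathsf V(a,b|x,y)\,F_{a|x}F_{b|y}F_{a|x}.
$$
Take the two vectors in Eq.~\eqref{eq:two} for the pair $(x,x)$, and measure on them the effect $\sum_{a,b}\mathsf V(a,b|x,y)F_{b|y}\otimes|a\rangle\langle a|$. Averaging over the questions and using security, we obtain
$$
\Pr[{\rm win}]\le\tr(\sigma Y)+\sqrt{2\delta}+\epsilon\le\tr(\rho Y)+2t(\sqrt\delta+\epsilon).
$$
Now measure the same effect on the unit vectors $\sum_aF_{a|x}\rho^{1/2}\otimes\ket a$ and $\sum_a\rho^{1/2}F_{a|x}\otimes\ket a$. On average, the first gives $\tr(\rho Y)$. The second gives the success probability of a tensor product strategy, which is at most $\omega_q$. By Eq.~\eqref{eq:comm}, the average distance between the two vectors is at most $2\sqrt{n/t}$. This proves the inequality. The last claim follows because $t$ can be any polynomial.
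\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pred}]
Apply Lemma~\ref{lem:walk} with $y$ uniform and $t=\lambda n$, and let $\rho$ satisfy Eq.~\eqref{eq:comm}. Let $\alg$ be the universal $C^*$-algebra generated by Bob's projective measurements. For each $\lambda$ it is represented on the prover's register. Given a limit point $p$, pass to a subsequence along which the correlations tend to $p$ and the limits $\varphi_{a|x}(w)=\lim\tr(\sigma_{a|x}w)$ exist for all $w\in\alg$.

The expectation of a fixed monomial in the generators can be estimated efficiently by a Hadamard test. Security and Eq.~\eqref{eq:close} therefore show that $\varphi=\sum_a\varphi_{a|x}$ is independent of $x$, and that $\varphi(w)=\lim\tr(\rho w)$. By Eq.~\eqref{eq:comm}, $\no{[v,\rho^{1/2}]}_2\to0$ for every $v\in\alg$. Hence
\begin{equation}\label{eq:trace}
\varphi(vw)=\lim\tr(\rho^{1/2}v\,\rho^{1/2}w),
\end{equation}
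and in particular $\varphi$ is a trace.

In the GNS representation of a trace, the commutant consists of the right multiplications by $\alg''$. Proposition~\ref{prop:RN} thus provides POVMs $A_{a|x}\in\alg''$ such that $p(a,b|x,y)=\varphi(F_{b|y}A_{a|x})$. Apply Kaplansky's density theorem to the column of their square roots, and add the missing part of the identity to one outcome. This approximates them, in the $2$-norm of $\varphi$, by POVMs $A'_{a|x}\in\alg$. By Eq.~\eqref{eq:trace}, the correlation $\varphi(F_{b|y}A'_{a|x})$ is a limit of tensor product correlations. Hence so is $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv} Arveson, W.~B., ``Subalgebras of $C^*$-algebras'', Acta Math.~{\bf 123}, 141--224 (1969).
\bibitem{BLJS} Baroni, M., Leichtle, D., Jankovi\'c, S., and \v Supi\'c, I., ``Bounding the asymptotic quantum value of all multipartite compiled non-local games'', arXiv:2507.12408 (2025).
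\bibitem{BLM} Bartusek, J., Liu, J., and Malavolta, G., ``A modular approach to succinct arguments for QMA'', arXiv:2606.10408 (2026).
\bibitem{Bra} Brakerski, Z., ``Quantum FHE (almost) as secure as classical'', in Proc.~CRYPTO (2018).
\bibitem{BDW} Buscemi, F., Das, S., and Wilde, M.~M., ``Approximate reversibility in the context of entropy gain, information gain, and complete positivity'', Phys.~Rev.~A {\bf 93}, 062314 (2016).
\bibitem{CTU} Chiribella, G., Toigo, A., and Umanit\`a, V., ``Normal completely positive maps on the space of quantum operations'', Open Syst.~Inf.~Dyn.~{\bf 20}, 1350003 (2013).
\bibitem{CLS} Cleve, R., Liu, L., and Slofstra, W., ``Perfect commuting-operator strategies for linear system games'', J.~Math.~Phys.~{\bf 58}, 012202 (2017).
\bibitem{CFNZ} Cui, D., Falor, C., Natarajan, A., and Zhang, T., ``A convergent sum-of-squares hierarchy for compiled nonlocal games'', arXiv:2507.17581 (2025).
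\bibitem{XOR} Cui, D., Malavolta, G., Mehta, A., Natarajan, A., Paddock, C., Schmidt, S., Walter, M., and Zhang, T., ``A computational Tsirelson's theorem for the value of compiled XOR games'', arXiv:2402.17301 (2024).
\bibitem{DHRW} Dodis, Y., Halevi, S., Rothblum, R.~D., and Wichs, D., ``Spooky encryption and its applications'', in Proc.~CRYPTO (2016).
\bibitem{DLNNR} Dwork, C., Langberg, M., Naor, M., Nissim, K., and Reingold, O., ``Succinct proofs for NP and spooky interactions'', manuscript (2004).
\bibitem{HN} Holler, F., and Natarajan, A., ``Classical verification of quantum computation with quasilinear resources, from compiled nonlocal games'', arXiv:2609.38060 (2026).
\bibitem{JNVWY} Ji, Z., Natarajan, A., Vidick, T., Wright, J., and Yuen, H., ``MIP$^*$=RE'', arXiv:2001.04383 (2020).
\bibitem{KV} Kaimanovich, V.~A., and Vershik, A.~M., ``Random walks on discrete groups: boundary and entropy'', Ann.~Probab.~{\bf 11}, 457--490 (1983).
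\bibitem{KKR} Kalai, Y.~T., Khurana, D., and Raizes, J., ``How to classically verify a quantum cat without killing it'', arXiv:2602.09282 (2026).
\bibitem{KLVY} Kalai, Y., Lombardi, A., Vaikuntanathan, V., and Yang, L., ``Quantum advantage from any non-local game'', in Proc.~STOC (2023).
\bibitem{KSV} Kitaev, A.~Yu., Shen, A.~H., and Vyalyi, M.~N., {\em Classical and Quantum Computation} (American Mathematical Society, Providence, 2002).
\bibitem{Klep} Klep, I., Paddock, C., Renou, M.-O., Schmidt, S., Tendick, L., Xu, X., and Zhao, Y., ``Quantitative quantum soundness for bipartite compiled Bell games via the sequential NPA hierarchy'', arXiv:2507.17006 (2025).
\bibitem{KMPSW} Kulpe, A., Malavolta, G., Paddock, C., Schmidt, S., and Walter, M., ``A bound on the quantum value of all compiled nonlocal games'', in Proc.~STOC (2025).
\bibitem{Mah} Mahadev, U., ``Classical homomorphic encryption for quantum circuits'', in Proc.~FOCS (2018).
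\bibitem{MS} Mastel, K., and Slofstra, W., ``Two prover perfect zero knowledge for MIP$^*$'', arXiv:2404.00926 (2024).
\bibitem{Mermin} Mermin, N.~D., ``Simple unified form for the major no-hidden-variables theorems'', Phys.~Rev.~Lett.~{\bf 65}, 3373--3376 (1990).
\bibitem{MNZ} Metger, T., Natarajan, A., and Zhang, T., ``Succinct arguments for QMA from standard assumptions via compiled nonlocal games'', in Proc.~FOCS (2024).
\bibitem{NZ} Natarajan, A., and Zhang, T., ``Bounding the quantum value of compiled nonlocal games: from CHSH to BQP verification'', in Proc.~FOCS (2023).
\bibitem{Regev} Regev, O., ``On lattices, learning with errors, random linear codes, and cryptography'', J.~ACM {\bf 56}, 34 (2009).

\end{thebibliography}
\end{document}
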